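\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{hyperref}
\usepackage[text={6.5in,9in},centering]{geometry}

\newtheorem{prop}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{hyp}{Hypothesis}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\pO}{{\partial\Omega}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\Mas}{Mas}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spn}{span}

\begin{document}

\title{A short proof of the constrained Morse index theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The constrained Morse index theorem of Cox and Marzuola equates the Morse index of a Schr\"odinger operator, subject to a linear constraint, with a number of conjugate points. We give a one-page proof, in which the Jacobi fields are treated as further constraints. It uses neither the Maslov index nor the continuity or monotonicity of eigenvalues. The original statement needs a correction, because constrained conjugate points can fill an interval. We prove an identity valid for every constraint, and deduce the original formula in all cases except this one, where it is false. We also give a short proof of the accompanying Maslov index formula, with a necessary correction term.
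\end{abstract}

\maketitle

\section{Introduction}

Let $\psi=e^{-i\kappa t}\phi(x)$, with $\phi$ real, be a standing wave of the nonlinear Schr\"odinger equation $-i\psi_t=\Delta\psi+F(|\psi|^2)\psi$. Its linearization is built from the operators
\begin{equation}\label{Lpm}
L_-=-\Delta-F(\phi^2)-\kappa,\qquad L_+=L_--2F'(\phi^2)\phi^2 .
\end{equation}
The standard instability criteria involve the number of negative eigenvalues of $L_+$ on the orthogonal complement of $\ker L_-$; see \cite[\S5.2]{KP13}. This led Cox and Marzuola \cite{CM} to study a general operator $L=-\Delta+V$ under linear constraints. They express its Morse index as a Maslov index, and from this they derive a count in terms of conjugate points.

Our main purpose is to prove the conjugate point count directly. We also simplify the proof of the Maslov index formula. Neither result is true exactly as stated in \cite{CM}, as Section~\ref{sec:ex} shows. We therefore prove two identities that hold under weaker hypotheses than those of \cite{CM}, and reduce to the formulas stated there in every case where these are true.

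\begin{hyp}\label{hyp:basic}
The domain $\Omega\subset\bbR^n$ is bounded and Lipschitz, $V\in L^\infty(\Omega)$ is real, and $L^2_c(\Omega)=\Phi^\perp$ for a finite-dimensional subspace $\Phi\subset L^2(\Omega)$.
\end{hyp}

This covers all constraints allowed in \cite{CM}. Indeed, \cite[Hypothesis 2]{CM} requires the $L^2$ unit ball of $L^2_c(\Omega)^\perp$ to be bounded in $H^1(\Omega)$, so this space has finite dimension by Rellich's theorem.

We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and norm of the real space $L^2(\Omega)$, and put
\[
D(u,v)=\int_\Omega(\nabla u\cdot\nabla v+Vuv),\qquad D_\lambda(u,v)=D(u,v)-\lambda\langle u,v\rangle,
\]
\[
W=H^1(\Omega)\cap L^2_c(\Omega),\qquad W_0=H^1_0(\Omega)\cap L^2_c(\Omega).
\]
The constrained operator $\cL_c$ is the selfadjoint operator in $L^2_c(\Omega)$ given by the form $D$ on $X$, where $X=W_0$ for the Dirichlet problem and $X=W$ for the Neumann problem. It is bounded below and has compact resolvent. Its Morse index $n(\cL_c)$ is the number of its negative eigenvalues, with multiplicity. The constrained solutions and their Cauchy data are
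\[
K_c(\lambda)=\{u\in W: D_\lambda(u,v)=0\text{ for all }v\in W_0\},\qquad \mu_c(\lambda)=\tr K_c(\lambda),
\]
where $\tr u=(u,\p u/\p\nu)|_\pO$ lies in $\cH=H^{1/2}(\pO)\oplus H^{-1/2}(\pO)$. The boundary condition is represented by $\beta=0\oplus H^{-1/2}(\pO)$ in the Dirichlet case and by $\beta=H^{1/2}(\pO)\oplus0$ in the Neumann case. Finally, let
\[
Z(\lambda)=\{u\in K_c(\lambda):\tr u=0\}\subset\ker(\cL_c-\lambda)
\]
be the space of \emph{inner solutions}.

\begin{theorem}\label{thm:Mas}
Assume Hypothesis~\ref{hyp:basic} and let $\lambda_\infty<-\|V\|_{L^\infty}$. Then $\mu_c|_{[\lambda_\infty,0]}$ is a smooth path of Lagrangian subspaces, each forming a Fredholm pair with $\beta$, and
\[
n(\cL_c)=-\Mas\big(\mu_c|_{[\lambda_\infty,0]};\beta\big)+\sum_{\lambda<0}\dim Z(\lambda).
\]
\end{theorem}

The last term is absent from \cite[Theorem 1]{CM}, where $Z(\lambda)=\{0\}$ is inferred from unique continuation. However, the constrained equation $(L-\lambda)u\in\Phi$ is inhomogeneous, and unique continuation can fail for it. Inner solutions are a familiar obstacle in spectral flow formulas \cite{BF98}. For symmetric operators with finite defect numbers, Berkolaiko, Cox, Latushkin and Sukhtaiev \cite{BCLS} showed that the Cauchy data remain smooth in their presence, but that the Maslov index may miss eigenvalues.

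We turn to the main result, which concerns the Dirichlet problem on a shrinking family of domains.

\begin{hyp}\label{hyp:family}
$\{\Omega_t\}_{0<t\le1}$ is an increasing family of Lipschitz domains with $\Omega_1=\Omega$. Setting $\Omega_0=\emptyset$, we have
\begin{enumerate}
\item[(i)] $\Omega_t=\bigcup_{s<t}\Omega_s$ for $0<t\le1$;
\item[(ii)] $|\Omega_s\setminus\Omega_t|\to0$ as $s\downarrow t$, for $0\le t<1$.
\end{enumerate}
\end{hyp}

The families in \cite{CM} are increasing, are images of $\Omega$ under diffeomorphisms depending smoothly on $t$, and have $|\Omega_t|\to0$ as $t\to0$. They satisfy (i) by the implicit function theorem and (ii) by continuity of the volume.

Functions in $H^1_0(\Omega_t)$ will always be extended by zero. Let
\[
X_t=H^1_0(\Omega_t)\cap L^2_c(\Omega),\qquad N_t=\{u\in X_t: D(u,v)=0\text{ for all }v\in X_t\},
\]
with $X_0=N_0=\{0\}$. We call the elements of $N_t$ \emph{Jacobi fields}, and call $t$ a \emph{conjugate point} if $d(t)=\dim N_t$ is positive. Equivalently, a Jacobi field is a function $u\in X_t$ such that $Lu=\phi$ in $\Omega_t$ for some $\phi\in\Phi$. When $\p\Omega_t$ is smooth, such a function is in $H^2(\Omega_t)$ by elliptic regularity, so $d(t)$ is the multiplicity defined in \cite{CM}.

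\begin{theorem}\label{thm:Morse}
Assume Hypotheses~\ref{hyp:basic} and \ref{hyp:family}, and impose Dirichlet boundary conditions. Then
\begin{equation}\label{span}
n(\cL_c)+d(1)=\dim\sum_{t\le1}N_t .
\end{equation}
Moreover, either the conjugate points fill an interval of positive length, or there are finitely many of them and
\begin{equation}\label{count}
n(\cL_c)=\sum_{t<1}d(t).
\end{equation}
\end{theorem}

Formula \eqref{count} is \cite[Theorem 3]{CM}, stated there for smooth families and one constraint in $H^1(\Omega)$. In the first alternative its right-hand side is infinite, so Theorem~\ref{thm:Morse} says that \eqref{count} holds if and only if the sum is finite.

Without constraints, \eqref{count} is due to Smale \cite{S65}. Uhlenbeck \cite{U73} gave a Hilbert space proof, and symplectic proofs are found in \cite{DJ11,CJM}. The closest variational results are those of Frid and Thayer \cite{FT90}, who treat the constraint $\int u=0$ by an abstract index theorem, and of Huang \cite{H25}, who extends their work to Lipschitz families like ours. Variational proofs of this kind follow the eigenvalues, or the index and nullity, as functions of $t$. They establish positivity for small $t$, continuity properties from both sides, and strict monotonicity, and then add up the jumps. The proof in \cite{CM} instead requires the Maslov index formula, a pullback to a fixed domain, a homotopy, and a derivative with respect to the domain.

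Here nothing is counted at intermediate times. The form $D$ vanishes on the span of the Jacobi fields, which gives one inequality in \eqref{span}. It is nonnegative on the $D$-orthogonal complement of that span, which gives the other. The proof of nonnegativity needs a density lemma and one weakly convergent sequence of functions.

The ingredients are classical. The mutual orthogonality of broken Jacobi fields is familiar from the theory of geodesics, and the use of constraints $D(w,\cdot)=0$ to make a form nonnegative goes back to Birkhoff and Hestenes \cite{BH35}. Density from the left and compactness from the right also underlie \cite{U73} and the abstract theory of focal points and focal intervals of Hestenes \cite{H51} and Gregory \cite{G71}. We claim no priority for \eqref{span} as a fact about abstract quadratic forms. The contribution is the short proof and the resulting sharp form of the theorems in \cite{CM}.

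The theorems are proved in Sections~\ref{sec:Mas} and \ref{sec:Morse}, which have only the elementary Lemma~\ref{lem:dense} in common. In Section~\ref{sec:NLS} we exclude intervals of conjugate points for a class of constraints that includes those coming from \eqref{Lpm}.

\section{Two one-dimensional examples}\label{sec:ex}

We first show that both corrections are needed. For $|x|\le\pi/2$ let
\[
u=3\cos x+\cos3x=4\cos^3x,\qquad \phi=\cos x-3\cos3x,
\]
and extend both functions by zero. Then $u\in C^2(\bbR)$, $\phi\in H^1(\bbR)$, and
\begin{equation}\label{ex}
\int u\phi=0,\qquad -u''-\tfrac95u=-\tfrac{12}5\phi .
\end{equation}
We take $\Phi=\spn\{\phi\}$ and Dirichlet boundary conditions. Both examples satisfy all the hypotheses of \cite{CM}.

First let $\Omega=(-\pi/2,\pi/2)$ and $V=-2$. By \eqref{ex}, $u$ is an eigenfunction of $\cL_c$ with eigenvalue $-1/5$, and $\tr u=0$. Only one of the unconstrained eigenvalues $k^2-2$, $k\ge1$, is nonpositive. By the min-max principle, $-1/5$ is therefore simple and is the only nonpositive eigenvalue of $\cL_c$. Hence $\mu_c(\lambda)\cap\beta=\{0\}$ for all $\lambda\le0$. The Maslov index is $0$ while $n(\cL_c)=1$, contrary to \cite[Theorem 1]{CM}.

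Next let $\Omega_t=(-\pi t,\pi t)$ and $V=-9/5$. By \eqref{ex}, $u\in N_t$ for every $t\in[1/2,1]$. The sum in \eqref{count} is infinite, contrary to \cite[Theorem 3]{CM}. To compare with \eqref{span}, note that two of the unconstrained eigenvalues $k^2/4-9/5$ are nonpositive, and that $\cL_c$ has the eigenfunctions $\sin x$ and $u$, with eigenvalues $-4/5$ and $0$. Thus $n(\cL_c)=d(1)=1$. The two independent Jacobi fields required by \eqref{span} are $u$ and the restriction of $\sin(3x/\sqrt5)$ to $\Omega_{\sqrt5/3}$.

Intervals of conjugate points also occur with smooth data, in any dimension. Given a nonzero $u\in C_c^\infty(\Omega_{1/2})$, choose a constant $V$ such that $D(u,u)=0$ and take $\phi=Lu$.

\section{The Maslov index of the constrained Cauchy data}\label{sec:Mas}

This section proves Theorem~\ref{thm:Mas}. We solve one boundary value problem, with an imaginary Robin coefficient, and read off the orthogonal projection onto $\mu_c(\lambda)$. This is a form of the Cayley transform, and it replaces the local Robin-to-Robin charts of \cite{CM}.

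\subsection{Symplectic conventions}

Let $E=H^{1/2}(\pO)$, with inner product $(\cdot,\cdot)_E$, and identify $H^{-1/2}(\pO)=E^*$ with $E$. Then $\cH=E\oplus E$ carries the symplectic form
\[
\omega(x,y)=(Jx,y)_\cH,\qquad J(f,g)=(-g,f).
\]
A subspace $\mu$ is Lagrangian if $\mu=(J\mu)^\perp$, and a path of such subspaces is smooth if the orthogonal projections are smooth in operator norm. The pair $(\mu,\beta)$ is Fredholm if $\dim(\mu\cap\beta)<\infty$ and $\mu+\beta$ is closed of finite codimension.

We need one property of the Maslov index \cite{F04}, with the sign and endpoint conventions of \cite[\S3.1]{CM}. Let $\mu(\lambda)$, $a\le\lambda\le b$, be a smooth path of Lagrangian subspaces forming Fredholm pairs with $\beta$. The crossing form on $\mu(\lambda_*)\cap\beta$ is $x\mapsto\omega(x,x'(\lambda_*))$, where $x(\lambda)\in\mu(\lambda)$ is any smooth path with $x(\lambda_*)=x$. If all crossing forms are negative definite, then
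\begin{equation}\label{Mas}
\Mas(\mu;\beta)=-\sum_{a\le\lambda<b}\dim(\mu(\lambda)\cap\beta).
\end{equation}

\subsection{Preliminaries on finitely many constraints}

We use two standard facts. One is the multiplier rule: a linear functional that vanishes on the common kernel of finitely many others is a linear combination of them. The other is the following.

\begin{lemma}\label{lem:dense}
Let $Y$ be a dense subspace of a Hilbert space $B$, and let $G\subset B$ be a closed subspace of finite codimension. Then $B=Y+G$, and $Y\cap G$ is dense in $G$.
\end{lemma}

\begin{proof}
The image of $Y$ in the finite-dimensional space $B/G$ is a dense subspace, hence is all of $B/G$. So $G$ has a finite-dimensional complement contained in $Y$. The projection onto $G$ along this complement is bounded and maps $Y$ into $Y\cap G$.
\end{proof}

Taking $B=L^2(\Omega)$, $Y=H^1_0(\Omega)$ and $G=L^2_c(\Omega)$, we see that the form defining $\cL_c$ is densely defined and that $H^1(\Omega)=H^1_0(\Omega)+W$. The Dirichlet trace $\gamma$ therefore maps $W$ onto $E$.

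If $u\in K_c(\lambda)$, the multiplier rule gives $(L-\lambda)u\in\Phi$ in the sense of distributions. In particular $Lu\in L^2(\Omega)$, so the normal derivative $g$ of $u$ is defined by Green's formula, $D(u,v)=\langle Lu,v\rangle+(g,\gamma v)_E$ for $v\in H^1(\Omega)$ \cite[Lemma 4.3]{M00}. Since $W\perp\Phi$, it follows that
\begin{equation}\label{weak}
D_\lambda(u,v)=(g,\gamma v)_E\quad\text{for all }v\in W.
\end{equation}
Conversely, if $u\in W$ and $g\in E$ satisfy \eqref{weak}, then $u\in K_c(\lambda)$, and $\tr u=(\gamma u,g)$ because $\gamma(W)=E$.

As is usual in extension theory (see \cite[\S4]{BCLS}), we split off the inner solutions. The space $Z=\sum_{\lambda\le0}Z(\lambda)$ is finite dimensional, being spanned by eigenfunctions with nonpositive eigenvalues. Write $W=Z\oplus W'$, with $W'$ orthogonal to $Z$ in $L^2$. If $u\in W'$ and $z\in Z(\lambda_0)$ with $\lambda_0\le0$, then $\gamma z=0$ and $D_\lambda(u,z)=(\lambda_0-\lambda)\langle u,z\rangle=0$. Thus \emph{for $u\in W'$ it suffices to check \eqref{weak} for $v\in W'$}.

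\subsection{Computation of the Maslov index}

\begin{lemma}\label{lem:Lag}
For $\lambda\le0$ the subspace $\mu_c(\lambda)$ is Lagrangian, and the orthogonal projection $P(\lambda)$ onto it is smooth in $\lambda$. Moreover, $P(\lambda)=\tr S(\lambda)$ for a smooth family of bounded operators $S(\lambda)\colon\cH\to W$ with range in $K_c(\lambda)$.
\end{lemma}

\begin{proof}
By \eqref{weak} and the symmetry of $D_\lambda$, the form $\omega$ vanishes on $\mu_c(\lambda)$, that is, $\mu_c(\lambda)\perp J\mu_c(\lambda)$.

Complexify $W'$ and $E$, extending all forms to be linear in the first argument and conjugate linear in the second. Given $(f,g)\in\cH$, we seek $w\in W'+iW'$ such that
\begin{equation}\label{Robin}
D_\lambda(w,v)+i(\gamma w,\gamma v)_E=(g+if,\gamma v)_E\quad\text{for all }v\in W'+iW'.
\end{equation}
The form on the left becomes coercive on adding a large multiple of $\langle w,v\rangle$, which is compact by Rellich's theorem. It therefore defines a Fredholm operator of index zero. If $w$ is in its kernel, setting $v=w$ and taking imaginary parts gives $\gamma w=0$. The real and imaginary parts of $w$ then satisfy \eqref{weak} with $g=0$, so they lie in $Z(\lambda)\cap W'=\{0\}$. The operator is thus invertible. It is affine in $\lambda$, so its inverse is smooth.

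Write the solution as $w=u_1+iu_2$. For real $v$, the real and imaginary parts of \eqref{Robin} are equations of the form \eqref{weak}. They show that $u_1,u_2\in K_c(\lambda)$, with
\[
\tr u_1=(\gamma u_1,\,g+\gamma u_2),\qquad \tr u_2=(\gamma u_2,\,f-\gamma u_1).
\]
Hence $(f,g)=\tr u_1-J\tr u_2$, and $\cH$ is the orthogonal sum of $\mu_c(\lambda)$ and $J\mu_c(\lambda)$. The lemma follows, with $S(\lambda)(f,g)=u_1$ and $P(\lambda)(f,g)=(\gamma u_1,g+\gamma u_2)$.
\end{proof}

\begin{lemma}\label{lem:Fred}
The pair $(\mu_c(\lambda),\beta)$ is Fredholm, and
\[
\dim(\mu_c(\lambda)\cap\beta)=\dim\ker(\cL_c-\lambda)-\dim Z(\lambda).
\]
\end{lemma}

\begin{proof}
By \eqref{weak}, $\tr$ maps $\ker(\cL_c-\lambda)$ onto $\mu_c(\lambda)\cap\beta$, with kernel $Z(\lambda)$. Now let $e\colon E\to W$ be a bounded right inverse of $\gamma$. Given $(f,g)\in\cH$, consider the problem of finding $y\in X$ with
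\[
D_\lambda(ef+y,v)=(g,\gamma v)_E\quad\text{for all }v\in X.
\]
For $X=W_0$, solvability means that $f$ is the boundary value of an element of $K_c(\lambda)$. For $X=W$, it means that $g$ is the normal derivative of such an element. In both cases it means that $(f,g)\in\mu_c(\lambda)+\beta$. By the Fredholm alternative, the problem is solvable if and only if $D_\lambda(ef,v)=(g,\gamma v)_E$ for all $v\in\ker(\cL_c-\lambda)$. This amounts to finitely many continuous linear conditions on $(f,g)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Mas}]
It remains to compute the crossing form, which is done as in \cite{CJM,CM}. Let $0\ne x\in\mu_c(\lambda_*)\cap\beta$, put $u(\lambda)=S(\lambda)x$, and write $\tr u=P(\lambda)x=(\gamma u,g)$. Differentiating \eqref{weak} gives $D_\lambda(u',v)-\langle u,v\rangle=(g',\gamma v)_E$ for $v\in W$. Taking $v=u$ here and $v=u'$ in \eqref{weak}, we find
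\[
\omega\big(\tr u,(\tr u)'\big)=(g',\gamma u)_E-(g,\gamma u')_E=-\|u\|^2 .
\]
This is negative at $\lambda_*$, where $\tr u=x\neq0$. All eigenvalues of $\cL_c$ exceed $\lambda_\infty$, so the theorem follows from \eqref{Mas} and Lemma~\ref{lem:Fred}.
\end{proof}

\section{The conjugate point formula}\label{sec:Morse}

We now prove Theorem~\ref{thm:Morse}. Besides Lemma~\ref{lem:dense} and Rellich's theorem, we use one fact about Sobolev spaces: if $U$ is a bounded Lipschitz domain, then a function in $H^1(\bbR^n)$ that vanishes almost everywhere outside $U$ belongs to $H^1_0(U)$ \cite[Theorem 5.29]{AF03}.

\subsection{The span of the Jacobi fields}

Let $\cN_t=\sum_{s\le t}N_s\subset X_t$ and $\cN=\cN_1$. If $s\le t$, then $N_s\subset X_t$ is $D$-orthogonal to $N_t$. Therefore
\begin{equation}\label{null}
D(u,v)=0\quad\text{for all }u,v\in\cN .
\end{equation}
Let $M$ be the span of the eigenfunctions of $\cL_c$ with negative eigenvalues, so that $\dim M=n(\cL_c)$, and define
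\[
T\colon\cN\to M^*,\qquad Tu=D(u,\cdot)|_M .
\]

\begin{lemma}\label{lem:ker}
The kernel of $T$ is $N_1$. In particular, $\cN$ is finite dimensional.
\end{lemma}

\begin{proof}
If $Tu=0$, the eigenfunction expansion of $u$ involves only nonnegative eigenvalues. Since $D(u,u)=0$ by \eqref{null}, we get $u\in\ker\cL_c=N_1$. The converse is the definition of $N_1$.
\end{proof}

\subsection{Jacobi fields as constraints}

To see that $T$ is onto, we impose one more constraint for each Jacobi field. Let
\[
G_t=\{u\in X_t: D(u,w)=0\text{ for all }w\in\cN\}.
\]
These spaces increase with $t$, and $\cN_t\subset G_t$ by \eqref{null}. For $s>t$, all of $X_t$ is $D$-orthogonal to $N_s$, so
\begin{equation}\label{past}
G_t=\{u\in X_t: D(u,w)=0\text{ for all }w\in\cN_t\}.
\end{equation}

\begin{lemma}\label{lem:pos}
The form $D$ is nonnegative on $G_1$.
\end{lemma}

\begin{proof}
Let $\tau$ be the supremum of the $t\in[0,1]$ for which $D\ge0$ on $G_t$. By Lemma~\ref{lem:dense}, $C_c^\infty(\Omega_\tau)\cap G_\tau$ is $H^1$-dense in $G_\tau$. By Hypothesis~\ref{hyp:family}(i), each of its nonzero elements lies in some $G_t$ with $t<\tau$. Hence $D\ge0$ on $G_\tau$.

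Suppose that $\tau<1$, and choose $t_k\downarrow\tau$ and $u_k\in G_{t_k}$ with $D(u_k,u_k)<0$. Both properties survive the subtraction of an element of $\cN_\tau$, so we may assume that $u_k\perp\cN_\tau$ in $L^2$ and $\|u_k\|=1$. Then $\|\nabla u_k\|^2\le\|V\|_{L^\infty}$. A subsequence converges, weakly in $H^1_0(\Omega)$ and strongly in $L^2(\Omega)$, to some $u\in G_1$ with
\[
\|u\|=1,\qquad u\perp\cN_\tau,\qquad D(u,u)\le0 .
\]
By Hypothesis~\ref{hyp:family}(ii), $u$ vanishes almost everywhere outside $\Omega_\tau$. Thus $\tau>0$ and $u\in G_\tau$.

Since $D\ge0$ on $G_\tau$, the function $u$ is a minimizer there, and so $D(u,\cdot)=0$ on $G_\tau$. By \eqref{past} and the multiplier rule, there is $w\in\cN_\tau$ with $D(u,\cdot)=D(w,\cdot)$ on $X_\tau$. Then $u-w\in N_\tau$, hence $u\in\cN_\tau$. This is impossible for a unit vector orthogonal to $\cN_\tau$, so $\tau=1$.
\end{proof}

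\begin{proof}[Proof of Theorem~\ref{thm:Morse}]
The annihilator of the range of $T$ is $M\cap G_1$. It is trivial, because $D$ is negative definite on $M$ and nonnegative on $G_1$. Thus $T$ is onto, and Lemma~\ref{lem:ker} gives \eqref{span}.

If the sum of the spaces $N_t$ is direct, then \eqref{span} reads $n(\cL_c)+d(1)=\sum_{t\le1}d(t)$. So there are finitely many conjugate points, and \eqref{count} holds.

Otherwise there is a relation $u_1+\dots+u_k=0$, with $k\geq2$, $0\ne u_j\in N_{t_j}$ and $t_1<\dots<t_k$. Setting $s=t_{k-1}$ and $t=t_k$, we obtain
\begin{equation}\label{persist}
0\ne u_k\in X_s\cap N_t,\qquad s<t.
\end{equation}
For $s\le r\le t$ we have $X_s\subset X_r\subset X_t$, hence $u_k\in N_r$. Every point of $[s,t]$ is then conjugate.
\end{proof}

\section{An application to standing waves}\label{sec:NLS}

No form of unique continuation has been used so far. It serves only to exclude \eqref{persist} for particular constraints. We use the classical version \cite[\S17.2]{H85}: if $U$ is open and connected and $q\in L^\infty(U)$, then a solution $u\in H^1(U)$ of $\Delta u=qu$ that vanishes on a nonempty open subset of $U$ is zero.

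\begin{prop}\label{prop:ucp}
In the setting of Theorem~\ref{thm:Morse}, suppose that the $\Omega_t$ are connected and strictly increasing, and that no nonzero element of $\Phi$ vanishes almost everywhere on a nonempty open subset of $\Omega$. Then there are finitely many conjugate points, and \eqref{count} holds.
\end{prop}

\begin{proof}
Let $u\in X_s\cap N_t$ with $s<t$, so that $Lu=\phi$ in $\Omega_t$ for some $\phi\in\Phi$. The open set $\Omega_t\setminus\overline{\Omega_s}$ is nonempty, because the Lipschitz domain $\Omega_s$ is the interior of its closure. On this set $u=0$, hence $\phi=0$. By assumption $\phi=0$ everywhere, and unique continuation in $\Omega_t$ gives $u=0$. Thus \eqref{persist} cannot occur.
\end{proof}

The proposition applies to $\Phi=\{0\}$, to the zero mean constraint, and to all real analytic constraints. The latter include the first example of Section~\ref{sec:ex}, so \eqref{count} can hold even when the uncorrected Maslov index formula fails.

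Finally, let $F\in C^1([0,\infty))$ and let $\phi\in H^1_0(\Omega)\cap L^\infty(\Omega)$ be the profile of a standing wave, so that $L_-\phi=0$. The operators \eqref{Lpm} have bounded potentials, and unique continuation applies to every element of $\ker L_-$. Proposition~\ref{prop:ucp} therefore applies to $L=L_+$, with either $\Phi=\spn\{\phi\}$ or $\Phi=\ker L_-$. For ground states and excited states alike, the constrained Morse index of $L_+$ on a bounded domain is given by \eqref{count}, as asserted in \cite{CM}.

\end{document}
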